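\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\etal}{\emph{et al.}}

\title{Time-Space Trade-offs for Counting Collisions and Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an array of $n$ integers. A \emph{collision} of $A$ is a pair of
positions that hold the same value. An \emph{inversion} is a pair of positions
whose values are out of order. With linear memory, both can be counted in
$O(n\log n)$ time. We assume instead that $A$ is read-only and that only
$O(s)$ words can be written. The known fast methods for finding collisions in
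this model may find the same pair many times. For counting the collisions, or
for listing them without repetition, the best bound was that of sorting, about
$n^2/s$. For any $\eps>0$ and any $s$ above a polylogarithmic threshold, we
give a randomized algorithm that reports each of the $K$ collisions exactly
once, in expected time
$O(n^\eps(n^{3/2}/s^{1/2}+n^{4/3}K^{1/3}/s^{2/3}+K))$.
It follows that the exact size of the intersection of two sets can be found in
expected time $O(n^{5/3+\eps}/s^{2/3})$, and the exact number of inversions of
a permutation in expected time $O(n^{7/4+\eps}/s^{3/4})$. In particular, both
problems can be solved in truly subquadratic time with polylogarithmic space.
\end{abstract}

\section{Introduction}

Many basic questions about data are answered by sorting first: how many
elements two sets share, how far a ranking is from a reference ranking, or
which points of a point set are close to each other. When the data cannot be
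rearranged and there is no room for a copy, sorting becomes expensive. It is
then natural to ask which of these questions can be answered faster in some
other way.

The cost of sorting read-only data is well understood. The problem goes back
to Munro and Paterson~\cite{MP80}. The product of the time and the number of
writable bits must be $\Omega(n^2)$~\cite{BC82,Beame91}, and Pagter and
Rauhe~\cite{PR98} showed that this is tight. Beame's lower
bound~\cite{Beame91} already applies to listing the values that occur exactly
once. Patt-Shamir and Peleg~\cite{PP93} extended the investigation to set
operations. If only comparisons are allowed, then even deciding whether all
values are distinct takes a deterministic algorithm a time-space product of
$n^{2-o(1)}$~\cite{Yao94}.

We work on a word RAM with words of $\Theta(\log n)$ bits. The input is a
read-only array of $n$ words, the workspace has $O(s)$ words, and the output
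goes to a write-only stream. Random bits are available, but they must be kept
in the workspace if they are to be used again. The notation $\Ot(\cdot)$ hides
polylogarithmic factors in $n$. Our main problem is to report the
\emph{collisions} of the input, i.e., the pairs of positions with equal
values, so that each of them appears \emph{exactly once}.

In this model, collisions can be found much faster than by sorting. Building
on the methods of Pollard~\cite{Pollard75} and of van Oorschot and
Wiener~\cite{vOW99}, Beame, Clifford, and Machmouchi~\cite{BCM13} decided
element distinctness in $\Ot(n^{3/2}/s^{1/2})$ time with a random oracle.
Bansal~\etal~\cite{BGNV18} adapted this to arrays with many repeated values.
Chen~\etal~\cite{CJWW22} and Lyu and Zhu~\cite{LZ23} removed the oracle, and
they showed how to print the intersection of two sets within the same time
bound. By a result of Dinur~\cite{Dinur20}, this is optimal up to
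polylogarithmic factors.

However, these algorithms draw random collisions until each one is likely to
have appeared. An element may thus be printed many times, and there is no room
to remember which ones have been seen. In particular, the algorithms do not
tell us \emph{how many} common elements there are. For this question, and for
listing the intersection without repetition, we know of no earlier bound that
is polynomially better than $n^2/s$. The same holds for counting the
inversions of a permutation. Small space is known to suffice for
approximations~\cite{AMS99,AJKS02}. Recent algorithms compute frequency
moments exactly and quickly, but they borrow a catalytic memory of at least
linear size~\cite{BCCPV26,MSW26}.

We show that exact counting is also easier than sorting. For any fixed
$\eps>0$, and for $s$ above a polylogarithmic threshold, we report each of the
$K$ collisions of an array exactly once in expected time
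\[
  O\big(n^\eps\,(n^{3/2}/s^{1/2}+n^{4/3}K^{1/3}/s^{2/3}+K)\big);
\]
see Section~\ref{sec:collisions}. No random oracle is needed. For the
intersection of two sets, this is $O(n^{5/3+\eps}/s^{2/3})$. We then count the
inversions of a permutation in expected time $O(n^{7/4+\eps}/s^{3/4})$, see
Section~\ref{sec:inversions}, and we report the close pairs of a point set,
see Section~\ref{sec:close}. We do not close the gap between the exponent
$5/3$ and the lower bound $3/2$.

The main idea is to arrange the random walks of the earlier algorithms in a
tree, such that every collision is assigned to one leaf and the assignment can
be recomputed level by level. The walks end at distinguished values, as
in~\cite{vOW99}, and the use of several layers of hash functions with small
independence is due to~\cite{CJWW22,LZ23}. As in the Voronoi diagram algorithm
of Korman~\etal~\cite{KMRRSS18}, we check each random choice with a scan
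before relying on it, and we let $s$ small tasks share a single scan.

\section{A Time-Space Trade-Off for Collisions}\label{sec:collisions}

We first describe an operation that shrinks the input and preserves a given
collision with reasonable probability. Applying it recursively gives an
algorithm for inputs with few collisions. Finally, we split a general input
into pieces of this kind.

We write $[M]=\{0,\dots,M-1\}$. A \emph{list} $X$ of size $M$ assigns a
\emph{key} $X(x)$ of $O(\log n)$ bits to each \emph{position} $x\in[M]$. A
list need not be stored; it suffices that its keys can be computed. A
\emph{collision} of $X$ is a set of two positions with the same key. The
\emph{multiplicity} $f_y$ of a key $y$ is the number of positions that have
it. We set $F(X)=\sum_y f_y^2$. Thus, $F(X)$ equals $M$ plus twice the number
of collisions. We call $X$ \emph{sparse} if $F(X)\le 3M$.

A statement holds \emph{with high probability} if it fails with probability at
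most $n^{-\gamma}$, where the constant $\gamma$ can be made as large as we
like by adjusting constant factors in the algorithm. We assume throughout that
$n$ is sufficiently large.

We need two standard tools. First, a random polynomial of degree less than $k$
over a field of size $2^{O(\log n)}$ gives a $k$-wise independent function
whose values are uniform in any polynomial range whose size is a power of
two~\cite{WC81}. It occupies $O(k)$ words and can be evaluated in $\Ot(k)$
time. Second, we can estimate $F(X)$.

\begin{lemma}[Alon, Matias, and Szegedy~\cite{AMS99}]\label{lem:ams}
Let $X$ be a list of size $M\le n^{O(1)}$. With one scan over $X$, $\Ot(M)$
additional time, and $O(\log n)$ words, we can compute a number that lies
between $\frac34F(X)$ and $\frac54F(X)$ with high probability.
\end{lemma}

\subsection{Contractions}\label{sec:contractions}

Let $C=128$, and let $\ell\ge2$ be a power of two. Let $X$ be a list whose
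size $M$ is a power of two with $M\ge C^2\ell^2$. We set
\[
  M'=M/(C\ell^2),
\]
so $M'\ge C$, and we call the elements of $[M']$ \emph{walkers}. A \emph{seed}
is a $(4\ell+4)$-wise independent random function $g$ with uniform values in
$[M]\times[\ell]$. Its domain is the disjoint union of the walkers and the
possible keys. For a walker $z$, we denote the first component of $g(z)$ by
$\sigma(z)$. For a key $y$, we denote the first component of $g(y)$ by $h(y)$,
and we call $y$ \emph{terminal} if the second component is $0$.

The \emph{walk} of $z$ is the sequence of positions given by
\[
  x_1=\sigma(z),\qquad x_{t+1}=h(X(x_t)).
\]
It ends at the first position with a terminal key or after $\ell$ positions,
whichever comes first. The walk is \emph{complete} if its last key is
terminal. The \emph{contraction} of $X$ with seed $g$ is the list $Y$ of size
$M'$ with
\[
  Y(z)=\begin{cases}
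    2y, & \text{if the walk of $z$ is complete and its last key is $y$},\\
    2z+1, & \text{if the walk of $z$ is not complete}.
  \end{cases}
\]
Hence, two walkers form a collision of $Y$ precisely if their walks are
complete and end with the same key. An access to $Y$ needs at most $\ell$
accesses to $X$ and $\ell+1$ evaluations of $g$.

Let $\{x,x'\}$ be a collision of $X$. If the walks of $z$ and $z'$ are
complete and visit $x$ and $x'$, respectively, we call $\{z,z'\}$ a
\emph{witness} for $\{x,x'\}$. If there is a witness, then $Y$ \emph{covers}
$\{x,x'\}$.

\begin{lemma}\label{lem:witness}
The keys along a complete walk are pairwise distinct. Every witness is a
collision of $Y$. Conversely, a collision $\{z,z'\}$ of $Y$ is a witness for
at most one collision $\{x,x'\}$ of $X$, and in this case the parts of the two
walks before $x$ and $x'$ have no key in common.
\end{lemma}

\begin{proof}
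A walk that repeats a key cycles through non-terminal keys from then on, so it
is not complete. In particular, a complete walk cannot visit both positions of
a collision, and a witness consists of two different walkers.

Now suppose that two complete walks visit positions with the same key. Then
the parts after these positions are identical. Thus, the walks end with the
same key, so every witness is a collision of $Y$. It also follows that the two
positions have the same distance from the ends of their walks. Among all pairs
of positions with equal keys, one from each walk, take the pair farthest from
the ends. Every other such pair lies in the identical parts and consists of
the same position twice. So only the farthest pair can be a collision of $X$,
and no key is shared before it.
\end{proof}

Given $\{z,z'\}$, we can find $\{x,x'\}$, or see that it does not exist, by
generating the two walks. We call this \emph{lifting} $\{z,z'\}$.

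The next two lemmas show that a collision has few witnesses on average, and
that this average is not due to rare seeds. Each event in their proofs is
determined by at most four walks, and hence by at most $4\ell+4$ adaptively
chosen values of $g$. It therefore has the same probability as under a fully
random function. The conditional probabilities that we use are quotients of
two such probabilities. Thus, we may treat $g$ as fully random when we
estimate them.

\begin{lemma}\label{lem:few}
For any collision $\{x,x'\}$ of $X$, the expected number of witnesses is at
most $1/\ell^2$.
\end{lemma}

\begin{proof}
Fix two different walkers $z$ and $z'$, and suppose that their walks are
complete and visit $x$ and $x'$, respectively. Then the walks begin with
$p_1,\dots,p_a,x$ and $q_1,\dots,q_b,x'$, for some $a,b\in[\ell]$. By
Lemma~\ref{lem:witness}, the keys of the $p_i$ and the $q_i$ are pairwise
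distinct. Hence, these two beginnings prescribe $a+b+2$ values of $\sigma$ and
$h$ at different arguments, and they occur with probability at most
$M^{-a-b-2}$. For given $a$ and $b$, there are at most $M^{a+b}$ ways to
choose them. Summing over $a$, $b$, $z$, and $z'$, we get at most
$(\ell M'/M)^2\le1/\ell^2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $X$ is sparse, and let $\{x,x'\}$ be a collision of $X$. With
probability at least $2^{-23}/\ell^2$, the contraction $Y$ covers $\{x,x'\}$
and satisfies $F(Y)\le\frac32M'$.
\end{lemma}

\begin{proof}
Let $y=X(x)$. Since $X$ is sparse, we have $f_y\le\sqrt{3M}$, the key of a
random position has expected multiplicity at most $3$, and two independent
random positions have the same key with probability at most $3/M$.

A \emph{pattern} $\omega$ consists of three sequences of positions
$p_1,\dots,p_a$ and $q_1,\dots,q_b$ and $r_1,\dots,r_c$, with
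$a,b,c\in[\ell/2]$. Let $k=a+b+c\le3\ell/2$. We call $\omega$
\emph{admissible} if (i) the keys of these $k$ positions are pairwise
distinct; (ii) they differ from $y$; and (iii) their multiplicities sum to at
most $18\ell$. Fix $a$, $b$, and $c$, and choose the $k$ positions
independently at random. Using $M\ge C^2\ell^2$ and Markov's inequality, the
three conditions fail with probability at most
\[
  \frac{k^2}{2}\cdot\frac3M\le\frac4{C^2},\qquad
  \frac{k\sqrt{3M}}{M}\le\frac3C,\qquad\text{and}\qquad
  \frac{3k}{18\ell}\le\frac14,
\]
respectively. So there are at least $M^k/2$ admissible patterns with these
lengths.

Fix an ordered pair $(z,z')$ of different walkers. For an admissible pattern
$\omega$, let $E_\omega$ be the event that the walks of $z$ and $z'$ are
complete and equal to
\[
  p_1,\dots,p_a,x,r_1,\dots,r_c\qquad\text{and}\qquad
  q_1,\dots,q_b,x',r_1,\dots,r_c .
\]
There are $k+1$ different keys on these walks. The event $E_\omega$ states
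that $\sigma(z)$ and $\sigma(z')$ have prescribed values, that the last key is
terminal, and that each of the other $k$ keys is non-terminal and has a
prescribed value under $h$. Since $(1-1/\ell)^\ell\ge1/4$, we get
\[
  \Pr[E_\omega]=\frac1{M^2}\cdot\frac1\ell\cdot
  \Big(\frac{1-1/\ell}{M}\Big)^k\ge\frac1{8\ell M^{k+2}}.
\]
The two walks determine $\omega$, so the events $E_\omega$ are disjoint, and
\begin{equation}\label{eq:patterns}
  \sum_\omega\Pr[E_\omega]\ge\Big(\frac\ell2\Big)^3\cdot\frac1{16\ell M^2}
  =\frac{\ell^2}{128M^2}.
\end{equation}

Next, we condition on one event $E_\omega$ and consider the other walkers. Let
$Q$ be the set of all positions that have one of the $k+1$ keys above. Then
$|Q|\le18\ell+\sqrt{3M}\le2\sqrt M$. After a walk has entered $Q$, it follows
the walk of $z$ or of $z'$, and so it stays in $Q$.

Take two different walkers $w,w'\notin\{z,z'\}$. We reveal first the walk of
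$w$ and then that of $w'$, evaluating $g$ only when needed. We interrupt a
walk at the first position that lies in $Q$ or whose key was met earlier in
this process. The positions up to and including this one form the \emph{head}
of the walk. If there is no interruption, the head is the whole walk. Each
position of a head is a value of $\sigma$ or $h$ at an argument that has not
been examined before and on which $E_\omega$ does not depend. Hence, we may
take the two heads to be prefixes of sequences $\alpha_1,\dots,\alpha_\ell$
and $\beta_1,\dots,\beta_\ell$ of independent uniform positions. If the walk
of $w$ is interrupted outside of $Q$, it has repeated a key, and it only
revisits positions of its head. Thus, if it enters $Q$ at all, it does so at
some $\alpha_i$.

Suppose that the walk of $w$ visits $x$ or $x'$. Then it enters $Q$ at $x$, at
$x'$, or at a position that has the key of some $p_i$ or $q_i$. Indeed, from
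any other position in $Q$, it can only continue along the $r_i$. By~(iii),
this leaves at most $18\ell+2\le19\ell$ entry points. Therefore, the
probability that some walker other than $z$ and $z'$ visits $x$ or $x'$ is at
most
\begin{equation}\label{eq:others}
  M'\cdot\ell\cdot19\ell/M=19/C.
\end{equation}

We now count the collisions of $Y$. If $w$ collides with $z$ or $z'$, then its
walk enters $Q$. This has probability at most $\ell|Q|/M\le2\ell/\sqrt M$.
Suppose that $w$ collides with $w'$ and that their heads have no key in
common. Both walks are complete, so neither repeats a key, and each head
either ends in $Q$ or is a whole walk that avoids $Q$. As the walks end with
the same key, both heads must end in $Q$. Thus, if $w$ and $w'$ collide, there
are $i$ and $j$ such that $\alpha_i$ and $\beta_j$ have the same key or both
lie in $Q$. This has probability at most $\ell^2(3/M+4/M)$. Together with
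$\{z,z'\}$, the expected number of collisions of $Y$ is at most
\[
  1+2M'\cdot\frac{2\ell}{\sqrt M}+\frac{M'^2}{2}\cdot\frac{7\ell^2}{M}
  =1+4\sqrt{\frac{M'}{C}}+\frac{7M'}{2C}\le\frac{9M'}{C},
\]
because $M'\ge C$. By Markov's inequality, there are more than $M'/4$
collisions with probability at most $36/C$. Otherwise, $F(Y)\le\frac32M'$.

Let $G_{z,z'}$ be the event that some $E_\omega$ holds, that no third walker
visits $x$ or $x'$, and that $F(Y)\le\frac32M'$. Since $(19+36)/C<1/2$, it
follows from \eqref{eq:patterns} and \eqref{eq:others} that
$\Pr[G_{z,z'}]\ge\ell^2/(256M^2)$. If $G_{z,z'}$ holds, then $z$ is the only
walker that visits $x$, and $z'$ is the only one that visits $x'$. Hence,
these events are disjoint, and one of them occurs with probability at least
\[
  M'(M'-1)\cdot\frac{\ell^2}{256M^2}\ge\frac1{512\,C^2\ell^2}
  =\frac{2^{-23}}{\ell^2}.\qedhere
\]
\end{proof}

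\subsection{Sparse Input}\label{sec:sparse}

Suppose that $X_0$ is a sparse list whose size $M\le n^2$ is a power of two
and whose keys can be accessed in $\Ot(1)$ time. Some of its collisions are
\emph{marked}, and we can test in $\Ot(1)$ time whether a given collision is
marked. Both operations use $O(\log n)$ words. Our goal is to report each
marked collision once.

Fix $\delta\in(0,1)$. Let $\lambda=\Theta(\log n)$ be an integer, with a
sufficiently large constant factor. Let $\ell$ be the smallest power of two
with $\ell\ge\lambda^{1/\delta}$, and set $R=\lambda\ell^2$. Both $\ell$ and
$R$ are polylogarithmic, with exponents that depend on $\delta$. We assume
that $s\ge C^2\ell R$.

We define a random tree of lists with root $X_0$. A list of size at most $s$
is a leaf. For a larger list $X$, we draw $R$ independent seeds, and we apply
Lemma~\ref{lem:ams} to each of the resulting contractions. Those whose
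estimate is at most twice their size become the children $Y_1,Y_2,\dots$ of
$X$. The nodes at depth $j$ have size $M_j=M/(C\ell^2)^j$. Let $D$ be the
smallest index with $M_D\le s$. Since $M_D\ge1$, we have
$\ell^{2D}\le M\le n^2$. If $D\ge1$, then $M_{D-1}>s$, so
$\ell^{2(D-1)}<M/s$. Hence,
\begin{equation}\label{eq:depth}
  \lambda^D\le n^\delta,\qquad
  \ell^D=\Ot\big(1+\sqrt{M/s}\big),\qquad
  R^jM_j\le n^\delta M\quad\text{for } j\le D.
\end{equation}
The last bound limits the total size of the nodes at depth $j$. The keys grow
by at most one bit per level, so they always have $O(\log n)$ bits. If
$\tau_j$ is the time for accessing a list at depth $j$, then
$\tau_{j+1}\le\ell\tau_j+\Ot(1)$, and thus $\tau_j=\Ot(\ell^j)$.

\begin{lemma}\label{lem:tree}
With high probability, all nodes of the tree are sparse, and every collision
of an inner node is covered by one of its children.
\end{lemma}

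\begin{proof}
Let $X$ be a sparse inner node whose contractions have size $M'$. By
Lemma~\ref{lem:cover}, the probability that a fixed collision of $X$ is not
covered by any contraction $Y$ with $F(Y)\le\frac32M'$ is at most
$(1-2^{-23}/\ell^2)^R\le\exp(-2^{-23}\lambda)$. Suppose that all $R$ estimates
are accurate. Then every such $Y$ becomes a child, as
$\frac54\cdot\frac32<2$. Furthermore, every child is sparse, as
$\frac43\cdot2<3$. By~\eqref{eq:depth}, the tree has at most $n^4$ nodes, so
the claim follows from a union bound.
\end{proof}

We call a collision of a non-root node \emph{marked} if it is a witness for a
marked collision of the parent. To test this, we lift the collision repeatedly
until we reach the root or the lifting fails.

A collision may have several witnesses, and we need to single out one of them.
Let $\{x,x'\}$ be a collision of an inner node $X$, and let $Y_i$ be the first
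child that covers it. Let $\varphi_i(x)$ be the smallest walker of $Y_i$ whose
walk is complete and visits $x$, and define $\varphi_i(x')$ in the same way.
We call the collision $\{\varphi_i(x),\varphi_i(x')\}$ of $Y_i$ the
\emph{canonical witness} for $\{x,x'\}$. It depends only on $X$ and on the
seeds of the children. Therefore, we can find it without knowing what has
happened in the subtrees of the children.

\begin{lemma}\label{lem:batch}
Given at most $s$ collisions of an inner node $X$ at depth $j$, we can compute
their canonical witnesses in total time $\Ot(M_j\ell^j)$, using $O(s)$ words
in addition to those needed for accessing the children.
\end{lemma}

\begin{proof}
We store the at most $2s$ positions in a balanced search tree, and we handle
the children in order. For $Y_i$, we generate the walks of all walkers in
increasing order, and we look up each position of each complete walk. This
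yields $\varphi_i(x)$ for every stored position $x$ for which it exists. Then
we go through the collisions that do not yet have a canonical witness, and we
assign one if both values exist. For each of the at most $R=\Ot(1)$ children,
we need at most $\ell M_{j+1}\le M_j$ accesses to $X$ and $\Ot(M_j+s)$ further
time. The bound follows, since $s<M_j$.
\end{proof}

The algorithm traverses the tree depth-first. It generates the children of a
node when it arrives there, and it keeps their seeds until it leaves the node
for good. Each node $X$ passes its marked collisions to its parent, one by
one; the root writes them to the output.

\begin{description}
\item[leaf:] We copy $X$ into the workspace and sort it. If $X$ is not sparse,
we report nothing. Otherwise, we go through the collisions of $X$ and report
those that are marked.

\item[inner node:] We run the algorithm on the children, one after another.
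Whenever a child $Y_i$ reports a collision $\{z,z'\}$, we lift it to a
collision $\{x,x'\}$ of $X$ and put the record $(i,\{z,z'\},\{x,x'\})$ into a
buffer. Whenever the buffer holds $s$ records, we suspend the child and
\emph{flush} the buffer. We also do this after the last child has finished.
To flush, we apply Lemma~\ref{lem:batch}, we report $\{x,x'\}$ for each record
in which $i$ and $\{z,z'\}$ specify the canonical witness for $\{x,x'\}$, and
we discard all records.
\end{description}

\begin{theorem}\label{thm:sparse}
Suppose that $X_0$ has $K$ marked collisions. The algorithm reports only
marked collisions, and none of them twice. With high probability, it reports
all of them. It uses $O(s\log n)$ words and expected time
\[
  \Ot\big(n^\delta\,(M+M\sqrt{M/s}+KM/s)\big).
\]
\end{theorem}

\begin{proof}
We argue by induction from the leaves that every node reports only marked
collisions, each at most once. For a leaf, this is clear. At an inner node,
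each record comes from a marked collision of a child, so it lifts to a marked
collision. A collision is reported only on behalf of its canonical witness,
which arrives at most once. Now suppose that the conclusion of
Lemma~\ref{lem:tree} holds. Then the leaves report all their marked
collisions. Every marked collision of an inner node has a canonical witness.
This witness is marked, so it arrives by induction, and the collision is
reported.

Each of the $O(\log n)$ nodes on the current path needs $O(\ell R)=O(s)$ words
for the seeds, $O(s)$ words for the buffer and for flushing it, and $O(\ell)$
words for the walks in progress. A leaf needs $O(s)$ words. This gives the
space bound.

For the running time, we first consider the work that is done once per node.
At an inner node of depth $j$, it takes $\Ot(M_j\ell^j)$ time to generate the
children and to perform the final flush. A sparse leaf has at most $M_D$
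collisions, and each can be lifted to the root in $\Ot(\ell^D)$ time. So a
leaf takes $\Ot(M_D\ell^D)$ time. By~\eqref{eq:depth}, the sum over all nodes
is $\Ot(n^\delta M\ell^D)$.

It remains to account for the records. Let $W_j$ be the total number of marked
collisions at depth $j$, so $W_0=K$. Condition on the tree down to depth $j$.
The seeds for the next level are drawn afresh, so by Lemma~\ref{lem:few}, a
marked collision at depth $j$ has in expectation at most $R/\ell^2=\lambda$
witnesses in all children together. Hence,
$\Ex[W_j]\le\lambda^jK\le n^\delta K$. The nodes at depth $j$ create at most
$W_{j+1}$ records, each in $\Ot(\ell^D)$ time. They flush a full buffer at
most $W_{j+1}/s$ times, each in $\Ot(M_j\ell^j)=\Ot(M)$ time. The expected
total over all levels is $\Ot(n^\delta K(\ell^D+M/s))$. As $X_0$ is sparse, we
have $K\le M$, and the theorem follows from~\eqref{eq:depth}.
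\end{proof}

The first part of the induction does not need that $X_0$ is sparse. Thus, on
any input and for any random choices, nothing is reported twice, and the time
is bounded by a polynomial in $n$ whose degree does not depend on $\gamma$.
Consequently, the events that we exclude with high probability below have no
effect on the bounds for the expected time.

\subsection{General Input}\label{sec:general}

Let $A$ be an array of size $n$ with $K$ collisions. There are two reasons not
to apply Theorem~\ref{thm:sparse} to $A$ itself. The array may not be sparse,
and for $K=\Theta(n)$, the term $KM/s$ is as large as the cost of sorting. We
deal with both issues by cutting $A$ into blocks and handling each pair of
blocks separately. Smaller blocks make it more expensive to find the
collisions, but cheaper to discard the repetitions.

By appending new distinct keys, we may assume that $n$ is a power of two. Let
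$m\le n$ be a power of two, and set $N=n/m$. We view $A$ as a matrix with $m$
rows and $N$ columns, and we rotate each row by a random amount. More
precisely, let $\rho\colon[m]\to[N]$ be a $k$-wise independent function, where
$k=\Theta(\log n)$. For $b\in[N]$, the \emph{block} $B_b$ is the list of size
$m$ with
\[
  B_b(i)=A\big(iN+((b+\rho(i))\bmod N)\big).
\]
The blocks partition the positions of $A$.

\begin{lemma}\label{lem:blocks}
If $m\le n^2/F(A)$, then with high probability, every block $B$ satisfies
$F(B)\le(2k+4)m$.
\end{lemma}

\begin{proof}
Fix a block $B$ and a key $y$ with multiplicity $f_y\ge1$ in $A$. The
multiplicity $Z_y$ of $y$ in $B$ is a sum of $k$-wise independent indicator
variables, one per row, and its expectation is $\mu_y=f_ym/n$. We bound its
tail as in~\cite{SSS95}. We have $\Ex\big[\binom{Z_y}{k}\big]\le\mu_y^k/k!$,
and $Z_y\ge2\mu_y+k$ implies $\binom{Z_y}{k}\ge(2\mu_y)^k/k!$. Thus,
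$\Pr[Z_y\ge2\mu_y+k]\le2^{-k}$. With high probability, this happens for no
block and no key. In this case,
\[
  F(B)=\sum_yZ_y^2\le\sum_y2\mu_yZ_y+km
  \le2\sum_y\mu_y^2+\frac{F(B)}2+km.
\]
Since $\sum_y\mu_y^2=F(A)m^2/n^2\le m$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:fixedm}
Let $m\le n^2/F(A)$ be a power of two, and let $\delta$ and $s$ be as in
Section~\ref{sec:sparse}. With high probability, we can report each collision
of $A$ exactly once, using $O(s\log n)$ words and expected time
$\Ot(n^\delta T(m))$, where
\[
  T(m)=\frac{n^2}{m}+\frac{n^2}{\sqrt{ms}}+\frac{Km}{s}.
\]
\end{lemma}

\begin{proof}
We go through all pairs $b\le b'$ in $[N]$. If $b=b'$, we take the list $B_b$
and mark all its collisions. If $b<b'$, we concatenate $B_b$ and $B_{b'}$, and
we mark the collisions that have one position in each block. In this way,
every collision of $A$ is marked exactly once.

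By Lemma~\ref{lem:blocks}, the value of $F$ for each of these lists is at most
$2F(B_b)+2F(B_{b'})\le(8k+16)m$. We append new distinct keys until the size is
the smallest power of two $M\ge(4k+8)m$. Then the value of $F$ is at most
$3M$, so Theorem~\ref{thm:sparse} applies, with $M=\Ot(m)$. Summing its bound
over the at most $n^2/m^2$ pairs, we obtain the lemma.
\end{proof}

It remains to choose $m$. The best value depends on $K$, which we do not know
in advance.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a constant $\kappa$ with the following property.
Let $A$ be a read-only array of $n$ words with $K$ collisions, and let
$\log^\kappa n\le s\le n$. Using $O(s)$ words, we can compute $K$ and report
each collision of $A$ exactly once, in expected time
\[
  O\bigg(n^\eps\Big(\frac{n^{3/2}}{s^{1/2}}
  +\frac{n^{4/3}K^{1/3}}{s^{2/3}}+K\Big)\bigg).
\]
The result is correct with high probability.
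\end{theorem}

\begin{proof}
We may assume that $\eps<1$, and we set $\delta=\eps/2$. First, we obtain an
estimate $\widehat F$ for $F(A)=n+2K$ from Lemma~\ref{lem:ams}. Let $m_0\le n$
be the largest power of two that does not exceed
$\max\{1,3n^2/(4\widehat F)\}$. With high probability, $m_0\le n^2/F(A)$ and
$m_0=\Theta(n^2/(n+K))$.

We start the algorithm from Lemma~\ref{lem:fixedm} for all powers of two
$m\le m_0$, and we let these $O(\log n)$ copies take steps in turn. Each copy
counts its collisions instead of reporting them. As soon as one of them
finishes, we know $K$. Then we run the algorithm once more, this time with
output, for the value $m\le m_0$ that minimizes $T(m)$. With high probability,
all these runs are correct. The expected time is
$\Ot(n^\delta\min_mT(m))$.

To bound the minimum, let $L=n^{4/3}K^{1/3}/s^{2/3}$ and
$m_1=(n^4s/K^2)^{1/3}\ge1$, where $m_1=\infty$ if $K=0$. Consider the largest
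power of two $m\le\min\{m_0,m_1\}$. The last term of $T(m)$ is at most $L$. If
$m_1<m_0$, the first two terms are
\[
  O\Big(\frac{n^2}{m_1}+\frac{n^2}{\sqrt{m_1s}}\Big)
  =O\big(\sqrt{KL}+L\big)=O(K+L).
\]
Otherwise, they are $O(n+K+n^{3/2}/s^{1/2}+n\sqrt{K/s})$. Here,
$n\le n^{3/2}/s^{1/2}$ and $n\sqrt{K/s}=K^{1/4}L^{3/4}\le K+L$. In both cases,
$T(m)=O(n^{3/2}/s^{1/2}+L+K)$.

As described, the algorithm uses $O(s\log^2n)$ words. We therefore run it with
$\lfloor s/\log^2n\rfloor$ in place of $s$. For a suitable $\kappa$, this
value is at least $C^2\ell R$, as required. All polylogarithmic factors are
absorbed by $n^{\eps/2}$.
\end{proof}

If we concatenate two arrays without repeated values, the collisions
correspond to the common elements, and there are at most $n$ of them. This
gives the following result.

\begin{corollary}\label{cor:sets}
Let $\eps$ and $s$ be as in Theorem~\ref{thm:main}, and let $U$ and $V$ be
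sets of at most $n$ words each, stored in read-only arrays in arbitrary order.
Using $O(s)$ words and expected time $O(n^{5/3+\eps}/s^{2/3})$, we can report
each element of $U\cap V$ exactly once, and we can compute $|U\cap V|$,
$|U\cup V|$, and $|U\setminus V|$. The result is correct with high
probability.
\end{corollary}

\section{Inversions}\label{sec:inversions}

Let $\pi$ be a permutation of $[n]$, given as a read-only array. An
\emph{inversion} is a pair $i<j$ with $\pi(i)>\pi(j)$. The number of
inversions is the Kendall distance between $\pi$ and the identity. It is also
the number of crossing pairs among the segments from $(i,0)$ to $(\pi(i),1)$.
There may be $\Theta(n^2)$ inversions, so we cannot afford to list them.

As usual, we classify them by bits. The \emph{level} of a pair $i<j$ is the
index of the most significant bit in which $\pi(i)$ and $\pi(j)$ differ, where
the least significant bit has index $0$. Every pair of level $b$ is a
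collision of the list
\[
  A_b(i)=\big\lfloor\pi(i)/2^{b+1}\big\rfloor .
\]
For small $b$, this list has few collisions. For large $b$, it has few
different keys, and we can count directly.

\begin{lemma}\label{lem:high}
The inversions of level $b$ can be counted in $O(n+n^2/(2^bs))$ time with
$O(s)$ words.
\end{lemma}

\begin{proof}
We process the $\lceil n/2^{b+1}\rceil$ keys of $A_b$ in groups of $s$
consecutive keys, with one scan over $\pi$ per group. For each key $y$ in the
group, we maintain the number of positions $i$ seen so far such that
$A_b(i)=y$ and bit $b$ of $\pi(i)$ is $1$. When we read a position $j$ such
that $A_b(j)=y$ and bit $b$ of $\pi(j)$ is $0$, we add this number to the
total.
\end{proof}

\begin{theorem}\label{thm:inversions}
Let $\eps$ and $s$ be as in Theorem~\ref{thm:main}. Using $O(s)$ words, we can
compute the exact number of inversions of a read-only permutation of $[n]$ in
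expected time $O(n^{7/4+\eps}/s^{3/4})$. The result is correct with high
probability.
\end{theorem}

\begin{proof}
Let $t=n/s$. For the levels with $2^b>t^{1/4}$, we use Lemma~\ref{lem:high}.
This takes $O(n\log n+nt^{3/4})$ time in total.

Now suppose that $2^b\le t^{1/4}$. Since $\pi$ is a permutation, each key of
$A_b$ has multiplicity at most $2^{b+1}$, so $A_b$ has at most $2^bn$
collisions. We generate them with Theorem~\ref{thm:main}, and we count those
that are inversions of level $b$. The count is exact because each collision
appears once. The expected time is
\[
  O\big(n^{1+\eps}(t^{1/2}+2^{b/3}t^{2/3}+2^b)\big)
  =O\big(n^{1+\eps}\,2^{b/3}t^{2/3}\big).
\]
These bounds form a geometric series with sum
$O(n^{1+\eps}t^{1/12+2/3})=O(n^{1+\eps}t^{3/4})$.
\end{proof}

\section{Close Pairs}\label{sec:close}

Let $P\subset\mathbb{Z}^d$ be a read-only set of $n$ points, for a fixed
dimension $d$, and let $r$ be a positive integer. We assume that $r$ and all
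coordinates have $O(\log n)$ bits. Two points of $P$ form a \emph{close pair}
if their Euclidean distance is at most $r$. Thus, the close pairs are the
edges of the intersection graph of $n$ congruent balls. The classic way to
find them is to bucket the points in a grid~\cite{BSW77}, and
Theorem~\ref{thm:main} lets us do without the buckets.

For $v\in\{0,r\}^d$, let $\Gamma_v$ be the grid of half-open cubes with side
length $2r$ that has a vertex at $v$. Let $A_v$ be the list that assigns to
each point of $P$ the index of its cell in $\Gamma_v$.

\begin{lemma}\label{lem:grid}
Suppose that $P$ has $K$ close pairs. Then each list $A_v$ has $O(n+K)$
collisions, and each close pair is a collision of some $A_v$.
\end{lemma}

\begin{proof}
We split each cell of $\Gamma_v$ into $(2d)^d$ equal subcubes. They have
diameter at most $r$. Thus, if $n_1,n_2,\dots$ are the numbers of points in
the subcubes, then $\sum_in_i^2\le n+2K$. By the Cauchy-Schwarz inequality,
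$F(A_v)\le(2d)^d(n+2K)$.

For the second claim, let $a\le a'\le a+r$ be the coordinates of a close pair
along some axis. The interval $(a,a']$ contains at most one multiple of $r$,
so one of the shifts $0$ and $r$ does not separate $a$ from $a'$. We choose
such a shift for each axis.
\end{proof}

\begin{theorem}\label{thm:close}
Let $\eps$ and $s$ be as in Theorem~\ref{thm:main}. Using $O(s)$ words, we can
report each of the $K$ close pairs of $P$ exactly once, in expected time
$O(n^\eps(n^{4/3}(n+K)^{1/3}/s^{2/3}+K))$. The result is correct with high
probability.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main} to the $2^d$ lists $A_v$, in a fixed order. We
output a collision of $A_v$ if it is a close pair and if it is not a collision
of an earlier list. Both conditions can be tested in constant time.
Correctness and the running time follow from Lemma~\ref{lem:grid}.
\end{proof}

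For example, if the balls form a packing, then $K=O(n)$, and we can count
their contacts in $O(n^{5/3+\eps})$ expected time with polylogarithmic space.

Our algorithms count collisions by visiting each of them, and
Theorem~\ref{thm:inversions} uses that the values of a permutation are evenly
spread. Thus, they do not give subquadratic bounds for the number of distinct
values or of inversions in an arbitrary array. We also do not know whether the
exponent $5/3$ in Corollary~\ref{cor:sets} can be lowered to $3/2$.

\begin{thebibliography}{99}

\bibitem{AJKS02}
M.~Ajtai, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
Approximate counting of inversions in a data stream.
In \emph{Proc. STOC}, pages 370--379, 2002.

\bibitem{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. System Sci.}, 58(1):137--147, 1999.

\bibitem{BGNV18}
N.~Bansal, S.~Garg, J.~Nederlof, and N.~Vyas.
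Faster space-efficient algorithms for Subset Sum, $k$-Sum, and related
problems.
\emph{SIAM J. Comput.}, 47(5):1755--1777, 2018.

\bibitem{Beame91}
P.~Beame.
A general sequential time-space tradeoff for finding unique elements.
\emph{SIAM J. Comput.}, 20(2):270--277, 1991.

\bibitem{BCM13}
P.~Beame, R.~Clifford, and W.~Machmouchi.
Element distinctness, frequency moments, and sliding windows.
In \emph{Proc. FOCS}, 2013. arXiv:1309.3690.

\bibitem{BCCPV26}
R.~Becker, S.~Chakraborty, D.~Chanda, A.~Pavan, and N.~V. Vinodchandran.
Computing over data streams using catalytic space.
arXiv:2607.08559, 2026.

\bibitem{BSW77}
J.~L. Bentley, D.~F. Stanat, and E.~H. Williams.
The complexity of finding fixed-radius near neighbors.
\emph{Inform. Process. Lett.}, 6(6):209--212, 1977.

\bibitem{BC82}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of
computation.
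\emph{SIAM J. Comput.}, 11(2):287--297, 1982.

\bibitem{CJWW22}
L.~Chen, C.~Jin, R.~R. Williams, and H.~Wu.
Truly low-space element distinctness and subset sum via pseudorandom hash
functions.
In \emph{Proc. SODA}, 2022. arXiv:2111.01759.

\bibitem{Dinur20}
I.~Dinur.
Tight time-space lower bounds for finding multiple collision pairs and their
applications.
In \emph{Proc. EUROCRYPT}, 2020.

\bibitem{KMRRSS18}
M.~Korman, W.~Mulzer, A.~van Renssen, M.~Roeloffzen, P.~Seiferth, and
Y.~Stein.
Time-space trade-offs for triangulations and Voronoi diagrams.
\emph{Comput. Geom.}, 73:35--45, 2018.

\bibitem{LZ23}
X.~Lyu and W.~Zhu.
Time-space tradeoffs for element distinctness and set intersection via
pseudorandomness.
In \emph{Proc. SODA}, 2023. arXiv:2210.07534.

\bibitem{MSW26}
A.~Morrison Orozco, N.~Sheffield, and R.~Williams.
Computing faster with a full memory: Catalytic algorithms break time-space
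lower bounds.
arXiv:2610.24377, 2026.

\bibitem{MP80}
J.~I. Munro and M.~S. Paterson.
Selection and sorting with limited storage.
\emph{Theoret. Comput. Sci.}, 12(3):315--323, 1980.

\bibitem{vOW99}
P.~C. van Oorschot and M.~J. Wiener.
Parallel collision search with cryptanalytic applications.
\emph{J. Cryptology}, 12(1):1--28, 1999.

\bibitem{PR98}
J.~Pagter and T.~Rauhe.
Optimal time-space trade-offs for sorting.
In \emph{Proc. FOCS}, pages 264--268, 1998.

\bibitem{PP93}
B.~Patt-Shamir and D.~Peleg.
Time-space tradeoffs for set operations.
\emph{Theoret. Comput. Sci.}, 110(1):99--129, 1993.

\bibitem{Pollard75}
J.~M. Pollard.
A Monte Carlo method for factorization.
\emph{BIT}, 15(3):331--334, 1975.

\bibitem{SSS95}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan.
Chernoff-Hoeffding bounds for applications with limited independence.
\emph{SIAM J. Discrete Math.}, 8(2):223--250, 1995.

\bibitem{WC81}
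M.~N. Wegman and J.~L. Carter.
New hash functions and their use in authentication and set equality.
\emph{J. Comput. System Sci.}, 22(3):265--279, 1981.

\bibitem{Yao94}
A.~C.-C. Yao.
Near-optimal time-space tradeoff for element distinctness.
\emph{SIAM J. Comput.}, 23(5):966--975, 1994.

\end{thebibliography}

\end{document}
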